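\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\calP}{\mathcal P}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\calH}{\mathcal H}
\newcommand{\N}{\mathcal N}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\PL}{\mathcal{PL}}
\newcommand{\Perm}{\mathrm{Perm}}
\newcommand{\kk}{\mathbf k}

\begin{document}

\title[Pre-Lie is free along every Helly family]{The operad pre-Lie is free along every Helly family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the pre-Lie operad is free with respect to the compositions indexed by any Helly family of subsets. The family of intervals gives its freeness as a non-symmetric operad. Along an arbitrary family, pre-Lie is free if and only if Lie is. For the convex sets of a betweenness relation, a counting condition decides the question.
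\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

A symmetric operad $\calP$ attaches to a finite set $V$ the space $\calP(V)$ of operations whose variables are indexed by $V$. Each subset $A$ of $V$ provides a way of building such operations: one first applies an operation to the variables in $A$, then a second one to the result and the remaining variables. Compositions along different subsets may be related. The Jacobi identity, for instance, relates the compositions along $\{1,2\}$, $\{2,3\}$ and $\{1,3\}$ in $\Lie(3)$. To regard $\calP$ as a non-symmetric operad is to order $V$ and to keep only the compositions along intervals. The subset $\{1,3\}$ is then discarded, and the Jacobi identity with it.

It turns out that no relation is left at all. Salvatore and Tauraso \cite{ST} showed that the non-symmetric operad $\Lie$ is free. Bergeron and Livernet \cite{BL} obtained the same result for the operad $\PL$ of pre-Lie algebras, in which the associator of the product is symmetric in its last two variables. Dotsenko \cite{Dot} derived both theorems from a criterion on Gr\"obner bases, which also covers the operad $\Lie^2$ of two compatible Lie brackets. Alm and Petersen \cite{AP}, and Dupont and Vallette \cite{DV}, treated the gravity operad. All these results concern intervals. Another family, the subsets containing a fixed variable, governs universal multiplicative enveloping algebras. In characteristic zero the work of Dotsenko and Umirbaev \cite{DU} shows that $\PL$ is free along this family too. This leads one to ask along which families of subsets $\PL$ is free.

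\medskip

We prove that, over any field, $\PL$ is free along every \emph{Helly family}, that is, every family in which pairwise intersecting members have a common element (Theorem~\ref{T:helly}). Besides the two families above, this includes the subtrees of a tree, the boxes in a product of chains and the edges of a triangle-free graph. Along the connected subsets of a connected graph, $\PL$ is free exactly when the graph is a tree (Corollary~\ref{C:graph}).

The result follows from two necessary and sufficient conditions. The first applies to all families: $\PL$ is free if and only if $\Lie$ is, if and only if certain subcomplexes of the complex of trees have homology in top dimension only (Theorem~\ref{T:transfer}). Its proof rests on a filtration indexed by permutations. The second applies to the convex sets of any betweenness relation, and replaces homology by inequalities of Hall type (Theorem~\ref{T:convex}). Finally, we extend the binary quadratic case of Dotsenko's criterion from intervals to the subtrees of any tree (Theorem~\ref{T:other}).

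\section{Operads and families of subsets}\label{S:def}

We define freeness along a family and express it in homological terms. The ground field $\kk$ is arbitrary. Operads are symmetric, with finite dimensional components indexed by finite sets, and satisfy $\calP(0)=0$ and $\calP(1)=\kk$. Throughout, $V$ is a set with $n\geq 2$ elements and $[n]=\{1,\ldots,n\}$.

\begin{defi}
A \emph{cluster} of $V$ is a subset $A$ with $2\leq |A|<n$, and a \emph{family} on $V$ is a set of clusters. Two subsets are \emph{compatible} if they are disjoint or one contains the other; otherwise they \emph{cross}. A \emph{nest} is a possibly empty family $\sigma$ of pairwise compatible clusters.

Nests encode the reduced rooted trees with set of leaves $V$. The \emph{vertices} of $\sigma$ are the elements of $\widehat\sigma=\sigma\cup\{V\}$. The \emph{inputs} of a vertex $B$ are the maximal proper subsets of $B$ among the singletons and the members of $\sigma$. They form a partition $\pi(\sigma,B)$ of $B$. One has $|\sigma|\leq n-2$, with equality for binary trees.

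Let $\F$ be a family. If $\pi$ is a set of at least two disjoint non-empty subsets of $V$, then $\F_\pi$ denotes the family on $\pi$ formed by the clusters whose union lies in $\F$. The \emph{minors} of $\F$ are the partitions $\pi(\sigma,B)$ with $\sigma\subseteq\F$. In other words, a minor is a partition of a member of $\F\cup\{V\}$ into at least two blocks, each a singleton or a member of $\F$.
\end{defi}

For an operad $\calP$ and a nest $\sigma$, composition gives a map
$$\calP(\sigma):=\bigotimes_{B\in\widehat\sigma}\calP(\pi(\sigma,B))\longrightarrow\calP(V).$$
Let $\calP_A$ be its image for $\sigma=\{A\}$. The space of \emph{indecomposables} along $\F$ is
$$Q(V,\F)=\calP(V)\Big/\sum_{A\in\F}\calP_A.$$

\begin{defi}\label{D:free}
For each minor $\pi$ of $\F$, choose a subspace $G(\pi)$ of $\calP(\pi)$ which maps isomorphically onto $Q(\pi,\F_\pi)$. For a nest $\sigma\subseteq\F$, put $G(\sigma)=\bigotimes_{B\in\widehat\sigma}G(\pi(\sigma,B))$. The operad $\calP$ is \emph{free along $\F$} if the composition map
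$$\Phi:\bigoplus_{\text{nests }\sigma\subseteq\F}G(\sigma)\longrightarrow\calP(V)$$
is bijective.
\end{defi}

If $\pi$ is a minor of $\F$, taking unions identifies the minors of $\F_\pi$ with minors of $\F$. So for a nest $\sigma\subseteq\F$, the tensor product of the maps $\Phi$ at the vertices of $\sigma$ is a map
$$\Phi_\sigma:\bigoplus_{\sigma\subseteq\tau\subseteq\F}G(\tau)\longrightarrow\calP(\sigma),$$
where $\tau$ runs over nests. By induction on $n$ all these maps are onto: once the $\Phi_{\{A\}}$ are onto, the image of $\Phi$ contains $\sum_{A\in\F}\calP_A$ and a complement of it. Freeness is therefore an equality of dimensions, and does not depend on the choices made.

\begin{rem}\label{R:examples}
Let $\F$ be the family of intervals of $[n]$. Each $\F_\pi$ is again a family of intervals, so we may let $G(\pi)$ depend only on $|\pi|$. The nests in $\F$ are the planar trees, and $\Phi$ is the arity $n$ component of the morphism from the free non-symmetric operad on $G$ to $\calP$. Hence $\calP$ is free as a non-symmetric operad if and only if it is free along the intervals of $[n]$ for all $n$.

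More generally, a connected graph on $V$ gives the family of its connected clusters. Compositions along these are the ones used in Lyskov's contractads \cite{Lys}. A path gives the intervals, and a star gives the clusters containing its centre.
\end{rem}

In the rest of this section $\calP$ is a binary quadratic Koszul operad with $\calP(k)\neq0$ for all $k\geq1$, and $\calP^!$ is its Koszul dual. Put
$$C^{\calP}(V,\F)=\bigoplus_{\sigma\cap\F=\emptyset}\calP^!(\sigma)\otimes\det(\sigma),$$
where $\det(\sigma)$ is the top exterior power of $\kk^\sigma$ and the summand of the nest $\sigma$ has degree $|\sigma|$. The boundary removes one cluster, with the simplicial sign, and performs the corresponding composition in $\calP^!$. We call this complex, or a subquotient of it, \emph{concentrated} if its homology vanishes in degrees less than $n-2$.

For $\F=\emptyset$ we obtain, up to a shift, the bar construction of $\calP^!$. Let $D(V)$ be its linear dual, with the summand of $\sigma$ placed in degree $n-2-|\sigma|$. Koszulness means that, up to the usual sign twist, the complexes $D(V)$ form a resolution of the operad $\calP$, in which composition is grafting of trees \cite{GK,Fre}.

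\begin{prop}\label{P:criterion}
The following conditions are equivalent.
\begin{itemize}
\item[(a)] $\calP$ is free along $\F$.
\item[(b)] $C^{\calP}(V,\F')$ is concentrated for every $\F'\subseteq\F$.
\item[(c)] $C^{\calP}(\pi,\F_\pi)$ is concentrated for every minor $\pi$ of $\F$.
\end{itemize}
When they hold, $\calP$ is free along every subfamily of $\F$, and along $\F_\pi$ for every minor $\pi$.
\end{prop}

For intervals, freeness is turned into a cohomological statement in a similar spirit in \cite{AP,DV}.

\begin{proof}
Take a nest $\sigma\subseteq\F$ and a family $\F'\subseteq\F\setminus\sigma$. Let $D(\sigma,\F')$ be the subquotient of $D(V)$ given by the nests which contain $\sigma$ and avoid $\F'$. It is the tensor product of the regraded duals of the complexes $C^{\calP}(\pi,\F'_\pi)$, for $\pi=\pi(\sigma,B)$ and $B\in\widehat\sigma$. Its homology in degree $0$ is $\bigotimes Q(\pi,\F'_\pi)$. If $A\in\F\setminus(\sigma\cup\F')$ is compatible with $\sigma$, we have an exact sequence
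\begin{equation}\label{E:exact}
0\to D(\sigma\cup\{A\},\F')\to D(\sigma,\F')\to D(\sigma,\F'\cup\{A\})\to0.
\end{equation}

Under (b), this sequence and an induction on $|\sigma|$ show that no $D(\sigma,\F')$ has homology in positive degrees. Under (c), the K\"unneth formula gives the same conclusion for $\F'=\F\setminus\sigma$. In both cases $D(\sigma,\F\setminus\sigma)$ has Euler characteristic $\dim G(\sigma)$. As a graded space, $D(V)$ is the direct sum of the $D(\sigma,\F\setminus\sigma)$. Thus $\dim\calP(V)=\sum_\sigma\dim G(\sigma)$, which is (a).

Now assume (a). Each $\Phi_\sigma$ is injective, and is a tensor product of maps with non-zero sources. So $\calP$ is free along $\F_\pi$ for every minor $\pi$, and it suffices to prove that (a) implies (b). We argue by induction on $n$, then on $|\F'|$. The case $\F'=\emptyset$ is Koszulness. Suppose that $C^{\calP}(V,\F')$ is concentrated and let $A\in\F\setminus\F'$. By induction on $n$, the complex $D(\{A\},\F')$ has no homology in positive degrees. In view of \eqref{E:exact} with $\sigma=\emptyset$, we only need the map
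$$H_0D(\{A\},\F')\longrightarrow H_0D(\emptyset,\F')=Q(V,\F')$$
to be injective. For $B\in\F$ we have $\calP_B=\Phi\big(\bigoplus_{\tau\ni B}G(\tau)\big)$. Hence the target is the direct sum of the $G(\tau)$ with $\tau\cap\F'=\emptyset$. The source is spanned by the images of those among them for which $A\in\tau$. The map is therefore injective.

The assertion on subfamilies follows from (b).
\end{proof}

\section{A filtration on pointed nests}\label{S:filtration}

We compare the complexes attached to $\PL$ and to $\Lie$. The former has a filtration with $n!$ steps. We show that the homology of each step is a direct summand of the homology of the latter, taken for a subfamily.

The operads $\Lie$ and $\PL$ are Koszul over any field \cite{Fre,CL,CV}. The dual of $\Lie$ is the commutative operad. So $C(V,\F):=C^{\Lie}(V,\F)$ is the augmented chain complex of the simplicial complex $\Delta(V,\F)$ of the nests avoiding $\F$, and
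$$H_i\,C(V,\F)=\widetilde H_{i-1}(\Delta(V,\F);\kk).$$
The dual of $\PL$ is the operad $\Perm$. The space $\Perm(V)$ has basis $V$, and $x\circ_i y$ equals $y$ if $x=i$ and $x$ otherwise. A basis element of $\Perm(\sigma)$ thus selects an input at each vertex of $\sigma$. Following the selected inputs from a vertex to a leaf gives the next description.

\begin{defi}
A \emph{pointing} of a nest $\sigma$ is a map $p:\widehat\sigma\to V$ such that $p(B)\in B$ for all $B$, and $p(A)=p(B)$ whenever $A\subseteq B$ and $p(B)\in A$.
\end{defi}

The pointed nests avoiding $\F$ form a basis of $C^{\PL}(V,\F)$. The boundary removes a cluster and restricts the pointing.

\begin{defi}
A \emph{chain of constraints} is a sequence $\E=(\E_1,\ldots,\E_s)$, with $s\geq0$, of families of the form
$$\E_k=\{A\subseteq V: a_k,b_k\in A,\ A\cap Y_k=\emptyset\},$$
where $\emptyset\neq Y_1\subseteq\cdots\subseteq Y_s$ and $a_k,b_k$ are distinct elements of $V\setminus Y_k$. We denote by $C(V,\F;\E)$ the quotient complex of $C(V,\F)$ whose basis consists of the nests which avoid $\F$ and have a member in each $\E_k$.
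\end{defi}

\begin{prop}\label{P:filtration}
The complex $C^{\PL}(V,\F)$ has a filtration whose successive quotients are complexes $C(V,\F;\E^w)$, with one chain of constraints $\E^w$ for each ordering $w$ of $V$.
\end{prop}

\begin{proof}
Take $V=[n]$ and write orderings as words $w=w_1\cdots w_n$. Let $p_w(B)$ be the first letter of $w$ lying in $B$. This defines a pointing of every nest.

Given a pointed nest $(\sigma,p)$, write $x\prec y$ if $x\neq y$ and some vertex $A$ satisfies $p(A)=x$ and $y\in A$. Suppose that $A$ witnesses $x\prec y$ and that $B$ witnesses $y\prec z$. Both contain $y$, and $A\subseteq B$ would force $p(A)=y$, so $B\subsetneq A$. Moreover $x\notin B$, since $p(B)\neq x$. Thus $x\prec z$, and $\prec$ is a strict partial order. Its linear extensions are exactly the words $w$ such that $p=p_w$ on $\widehat\sigma$.

Let $w(\sigma,p)$ be the lexicographically least linear extension. Removing a cluster weakens $\prec$, so it cannot increase $w(\sigma,p)$. We obtain a filtration by subcomplexes. The quotient of index $w$ has for basis the nests $\sigma$ avoiding $\F$ such that $w(\sigma,p_w)=w$.

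Let $i(j)$ be the largest $i<j$ with $w_i>w_j$, when there is one. We claim that a linear extension $w$ is the least one if and only if
\begin{equation}\label{E:lex}
w_{i(j)}\prec w_j\quad\text{whenever $i(j)$ is defined.}
\end{equation}
The least extension takes the smallest available letter at each step. So $w$ is least if and only if, for all $i<j$ with $w_i>w_j$, there is $l$ with $i\leq l<j$ and $w_l\prec w_j$. This follows from \eqref{E:lex}. Conversely, let $w$ be least and argue by induction on $j$. Take the smallest $l\geq i(j)$ with $w_l\prec w_j$. If $l>i(j)$, then $w_l<w_j<w_{i(j)}$, so $i(l)$ is defined and $i(l)\geq i(j)$. By induction $w_{i(l)}\prec w_l\prec w_j$, against the choice of $l$. The claim follows.

For the pointed nest $(\sigma,p_w)$, the relation $w_{i(j)}\prec w_j$ says that some vertex contains $w_{i(j)}$ and $w_j$ and is disjoint from $\{w_1,\ldots,w_{i(j)-1}\}$. If $i(j)=1$, the vertex $V$ does so. The other conditions, listed by increasing $i(j)$, form a chain of constraints $\E^w$.
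\end{proof}

As an illustration, take $n=3$ and $\F=\{\{1,2\},\{2,3\}\}$. The words $123$, $213$ and $312$ impose no constraint and give acyclic complexes. The words $132$ and $321$ require a cluster of $\F$ and give zero. The word $231$ requires $\{1,3\}$ and gives one class, in accordance with the single generator of arity $3$ found in \cite{BL}.

\begin{prop}\label{P:constraints}
Assume that $C(V,\F')$ is concentrated for every $\F'\subseteq\F$. Then so is $C(V,\F';\E)$, for every $\F'\subseteq\F$ and every chain of constraints $\E$.
\end{prop}

\begin{proof}
We use induction on the length $s$ of $\E$, the case $s=0$ being the hypothesis. Write $a,b,Y$ for $a_1,b_1,Y_1$, and consider the family
$$\calH=\{A\subseteq V: a\in A,\ b\notin A,\ A\cap Y\neq\emptyset\}.$$
Every member of $\calH$ crosses every member of $\E_1$. So $C(V,\F';\E)$ does not change when $\F'$ is replaced by $\F'\setminus\calH$, and we may assume $\F'\cap\calH=\emptyset$. Note also that $\calH$ is disjoint from each $\E_k$, because $Y\subseteq Y_k$.

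By induction, $M=C(V,\F';\E_2,\ldots,\E_s)$ is concentrated. Call a nest \emph{blocked} if every member of $\calH$ crosses one of its clusters. The nests which are not blocked span a subcomplex $M'$ of $M$.

We first show that $M'$ is acyclic. Filter it by $|\sigma\setminus\calH|$. The associated graded complex splits according to $\tau=\sigma\setminus\calH$. Whether $\sigma$ avoids $\F'$ and meets $\E_2,\ldots,\E_s$ depends only on $\tau$. So the summand of $\tau$ is, up to a shift, the augmented chain complex of the nests contained in
$$\calH_\tau=\{A\in\calH: A\text{ is compatible with }\tau\},$$
and $\calH_\tau$ is not empty since $\sigma$ is not blocked. A set compatible with two intersecting sets is compatible with their union. All members of $\calH$ contain $a$, so $\calH_\tau$ is closed under unions. Its largest member is then the apex of a cone, and the summand is acyclic.

Thus $M/M'$, which is spanned by blocked nests, is concentrated. Every nest meeting $\E_1$ is blocked. We claim that if $\sigma$ is blocked and some $A\in\E_1$ is compatible with $\sigma$, then $\sigma$ already meets $\E_1$.

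Let $B$ be the smallest vertex of $\sigma$ containing $A$. If $B\cap Y=\emptyset$, then $B\in\sigma\cap\E_1$. Otherwise, let $B'$ be the input of $B$ containing $b$. It is compatible with $A$, meets $A$ and does not contain $A$, so $B'\subseteq A$. In particular $B'\cap Y=\emptyset$. If $a\notin B'$, then $B\setminus B'$ belongs to $\calH$. Being a union of inputs of $B$, it is compatible with $\sigma$, which is impossible. So $a\in B'$ and $B'\in\sigma\cap\E_1$, as claimed.

By the claim, the nests meeting $\E_1$ span a subcomplex of $M/M'$. The other nests clearly do so as well. Hence $C(V,\F';\E)$ is a direct summand of $M/M'$, and is concentrated.
\end{proof}

\begin{theo}\label{T:transfer}
For any family $\F$ on $V$, the following are equivalent.
\begin{itemize}
\item[(i)] The operad $\PL$ is free along $\F$.
\item[(ii)] The operad $\Lie$ is free along $\F$.
\item[(iii)] $\widetilde H_i(\Delta(V,\F');\kk)=0$ for all $\F'\subseteq\F$ and all $i<n-3$.
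\end{itemize}
\end{theo}

\begin{proof}
Proposition~\ref{P:criterion} gives the equivalence of (ii) and (iii). Under (iii), Propositions~\ref{P:filtration} and~\ref{P:constraints} show that $C^{\PL}(V,\F')$ is concentrated for all $\F'\subseteq\F$, whence (i). Conversely, forgetting the pointing is a chain map $C^{\PL}(V,\F')\to C(V,\F')$, and any word $w$ gives a section $\sigma\mapsto(\sigma,p_w)$ of it. So (i) implies (iii).
\end{proof}

\section{The operad pre-Lie is free along Helly families}\label{S:helly}

We determine when the conditions of Theorem~\ref{T:transfer} hold for a family of convex sets, and then apply the answer to Helly families. We borrow some vocabulary from phylogenetics.

\begin{defi}
A \emph{triple} $ab|m$ consists of an unordered pair $\{a,b\}\subset V$ and a third element $m$. A subset \emph{displays} it if it contains $a$ and $b$ but not $m$. Given a set $T$ of triples, a subset is \emph{$T$-convex} if it displays no element of $T$, and $\F(T)$ is the family of $T$-convex clusters. One may read $ab|m\in T$ as ``$m$ lies between $a$ and $b$''; no axiom is imposed on this relation.

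A set $J$ of triples is \emph{consistent} if there is a nest such that each triple of $J$ is displayed by one of its clusters. The consistent subsets of $T$ form a simplicial complex $K(T)$. The set $J$ is \emph{thin} if, for all $k\geq1$, any $k$ of its triples involve at least $k+2$ elements of $V$.
\end{defi}

The number of elements involved in $J$, minus $2$, is an increasing submodular function of $J$. By the theorem of Edmonds and Rota \cite[Section 11.1]{Ox}, the thin sets are therefore the independent sets of a matroid. Ranks, spans and circuits will refer to this matroid. All ranks are at most $n-2$.

\begin{lemm}\label{L:nerve}
The complexes $\Delta(V,\F(T))$ and $K(T)$ are homotopy equivalent.
\end{lemm}

\begin{proof}
Let $X$ be the space of non-negative real vectors $(\ell_A)$, indexed by the clusters, whose support is a nest. For $a\neq b$ put $h(a,b)=\sum_{A\ni a,b}\ell_A$. This identifies $X$ with the space of real functions $h$ on unordered pairs which have minimum $0$ and satisfy
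\begin{equation}\label{E:ultra}
h(a,b)\geq\min\big(h(a,m),h(b,m)\big).
\end{equation}
It is the classical correspondence between trees and ultrametrics (see \cite{AK}): the clusters in the support are the non-singleton classes of the equivalence relations $h\geq c$, for $c>0$.

For $t=ab|m$, let $U_t$ be the open subset of $X$ where $h(a,b)>h(a,m)$. A point lies in $U_t$ if and only if a cluster of its support displays $t$. So $\bigcup_{t\in T}U_t$ is the set of vectors with $\ell_A>0$ for some $A\notin\F(T)$. Shrinking the coordinates indexed by $\F(T)$ to zero and rescaling deforms it onto $\Delta(V,\F(T))$.

An intersection $U_J=\bigcap_{t\in J}U_t$ is non-empty exactly when $J$ is consistent. In that case we contract it along tropical segments, as in \cite{DS}. Fix $h'\in U_J$. For $h\in U_J$ and $0\leq c\leq1$, take the function
$$\min\big(h+c\max h',\ h'+(1-c)\max h\big)$$
and subtract its minimum value. Both \eqref{E:ultra} and the inequalities defining $U_J$ are preserved by adding constants and by pointwise minima, so the result lies in $U_J$. It equals $h$ for $c=0$ and $h'$ for $c=1$. The lemma now follows from the nerve theorem \cite[Corollary 4G.3]{Hat}.
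\end{proof}

Huber, Moulton and Steel \cite{HMS} proved that thin sets are consistent. The same method gives a more precise statement.

\begin{lemm}\label{L:circuit}
A minimal inconsistent set of triples is a circuit.
\end{lemm}

\begin{proof}
For $W\subseteq V$ with $|W|\geq2$, let $[J,W]$ be the graph on $W$ with an edge $\{a,b\}$ for each $ab|m\in J$ such that $a,b,m\in W$. By the criterion of Aho, Sagiv, Szymanski and Ullman \cite{ASSU}, $J$ is consistent if and only if all these graphs are disconnected. Indeed, if a nest witnesses the consistency of $J$, each edge of $[J,W]$ lies within one input of the smallest vertex containing $W$. Conversely, splitting $V$ recursively into connected components produces a suitable nest.

A minimal inconsistent set $J$ thus consists of $|W|-1$ triples inside some set $W$, whose edges form a spanning tree of $W$. It is not thin. Let $J'$ be a non-empty proper subset of $J$, and $W'$ the set of elements it involves. Then $[J',W']$ is a forest, which is disconnected since $J'$ is consistent. Hence $|J'|\leq|W'|-2$. So all proper subsets of $J$ are thin.
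\end{proof}

\begin{prop}\label{P:rank}
Let $T$ be a set of triples of rank $r$, and let $\overline T$ be its span in the matroid of all triples. Then
$$H_i\,C(V,\F(T))=0\ \text{ for }i<r,\qquad\text{and}\qquad H_r\,C(V,\F(\overline T))\neq0.$$
\end{prop}

\begin{proof}
By Lemma~\ref{L:circuit}, the complex $K=K(T)$ has the following property: if $J\in K$ and $t\in T$ is not in the span of $J$, then $J\cup\{t\}\in K$. We show that any simplicial complex $K\ni\emptyset$ having this property with respect to a matroid of rank $r$ satisfies $\widetilde H_i(K)=0$ for $i<r-1$. With Lemma~\ref{L:nerve}, this gives the first assertion.

We use induction on the size of the ground set. There is nothing to prove if $r=0$. Otherwise choose $t$ which is not a loop, so that $\{t\}\in K$. If $t$ is a coloop, $K$ is a cone with apex $t$. If not, the deletion $K\setminus t$ has the property for the matroid with $t$ deleted, of rank $r$. The link of $t$ has it for the matroid with $t$ contracted, of rank $r-1$. We conclude by the exact sequence
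$$\widetilde H_i(K\setminus t)\to\widetilde H_i(K)\to\widetilde H_{i-1}(\mathrm{link}\,t).$$

For the second assertion, fix a basis $I$ of $T$. For $|W|\geq2$, the number $e(W)$ of triples of $I$ inside $W$ is at most $|W|-2$. Call $W$ \emph{tight} if equality holds and $|W|\geq3$. By the definition of thinness, a triple belongs to $\overline T$ if and only if it lies inside a tight set. If two tight sets $W,W'$ share at least two elements, then
$$e(W\cup W')\geq e(W)+e(W')-e(W\cap W')\geq|W\cup W'|-2,$$
so their union is tight. Hence any two of the maximal tight sets $L_1,\ldots,L_q$ share at most one element.

It follows that $\overline T$ is the disjoint union of the sets $T_j$ of all triples inside $L_j$, and that
$$r=\sum_j(|L_j|-2)=\sum_j\mathrm{rank}(T_j).$$
The matroid on $\overline T$ is thus the direct sum of the matroids on the $T_j$, and each of its circuits lies in a single $T_j$. By Lemma~\ref{L:circuit}, $K(\overline T)$ is the join of the $K(T_j)$.

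A subset of $T_j$ is consistent on $V$ if and only if it is so on $L_j$, and no cluster of $L_j$ is $T_j$-convex. So $K(T_j)$ is homotopy equivalent to $\Delta(L_j,\emptyset)$. The reduced homology of this complex in degree $|L_j|-3$ has the dimension of $\Lie(L_j)$, and is not zero. The join therefore has non-zero reduced homology in degree $r-1$. This includes the case $q=0$, where the join is $\{\emptyset\}$. We conclude by Lemma~\ref{L:nerve}.
\end{proof}

For a minor $\pi$ of $\F(T)$, let $T_\pi$ be the set of triples $AB|M$ of distinct blocks of $\pi$ such that $ab|m\in T$ for some $a\in A$, $b\in B$ and $m\in M$.

\begin{theo}\label{T:convex}
Let $T$ be any set of triples. The operad $\PL$ is free along $\F(T)$ if and only if, for every minor $\pi$ of $\F(T)$, the set $T_\pi$ contains a thin set of $|\pi|-2$ triples. The same holds for $\Lie$.
\end{theo}

\begin{proof}
By Theorem~\ref{T:transfer} it is enough to treat $\Lie$. The blocks of a minor $\pi$ and their union are $T$-convex. So if a union of blocks displays a triple of $T$, the three entries of this triple lie in three distinct blocks. Hence $\F(T)_\pi=\F(T_\pi)$.

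If each $T_\pi$ has rank $|\pi|-2$, Proposition~\ref{P:rank} gives condition (c) of Proposition~\ref{P:criterion}. If some $T_\pi$ has smaller rank, it shows that the complex of the subfamily $\F(\overline{T_\pi})$ of $\F(T_\pi)$ is not concentrated. Then $\Lie$ is not free along $\F(T)_\pi$, hence not along $\F(T)$.
\end{proof}

\begin{theo}\label{T:helly}
The operads $\PL$ and $\Lie$ are free along every Helly family.
\end{theo}

\begin{proof}
Let $\F$ be a Helly family, and let $T$ be the set of triples displayed by no member of $\F$. Since $\F\subseteq\F(T)$, it suffices to check the condition of Theorem~\ref{T:convex}.

Let $a,b,c\in V$ be distinct. As in the Berge--Duchet characterization of Helly families \cite{BD}, the members of $\F$ containing at least two of these elements intersect pairwise. So some $m\in V$ belongs to all of them. We call $m$ a \emph{median} of $a,b,c$. For each pair $\{x,y\}\subset\{a,b,c\}$, either $m\in\{x,y\}$ or $xy|m\in T$.

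Let $\pi$ be a minor of $\F(T)$, and let $S\subsetneq\pi$ have at least two blocks. We claim that some triple of $T_\pi$ has exactly two entries in $S$. Choose distinct blocks $A,B\in S$ and a block $C\notin S$. Pick $a\in A$, $b\in B$, $c\in C$, with median $m$. The union of $\pi$ is $T$-convex, so $m$ lies in a block $M$. If $M\notin S$, the triple $AB|M$ will do. If $M\in S$, we may assume $M\neq A$, and the triple $AC|M$ will do.

Starting from any two blocks, the claim lets us add the other blocks one at a time. We obtain $|\pi|-2$ triples, each involving a block absent from the earlier ones. They form a thin set.
\end{proof}

\begin{rem}
Theorem~\ref{T:convex} also reaches families which are not Helly. Let $V$ be the Fano plane and $T$ the set of collinear triples, so that $\F(T)$ consists of the seven lines. Any five lines give a thin set. A line, split into points, is a minor carrying a triple. The remaining minors consist of a line $L$ and four points $x_1,\ldots,x_4$, and triples on $\{L,x_1,x_j\}$, for $j=2,3,4$, form a thin set. So $\PL$ is free along the lines, which meet pairwise and have no common point.
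\end{rem}

\begin{rem}
The space $\PL(V)$ has a basis indexed by the $n^{n-1}$ rooted trees with vertex set $V$ \cite{CL}, so the spaces of generators $G(\pi)$ can be chosen to be spanned by rooted trees. If $\PL$ is free along $\F$, all the maps $\Phi_\sigma$ are bijective, and inclusion--exclusion gives
$$\dim Q(V,\F)=\sum_{\text{nests }\sigma\subseteq\F}(-1)^{|\sigma|}\prod_{B\in\widehat\sigma}|\pi(\sigma,B)|^{\,|\pi(\sigma,B)|-1}.$$
For $n=4$ one finds $64-5\cdot18+5\cdot8=14$ generators along the intervals, as in \cite{BL}. There are $64-6\cdot18+6\cdot8=4$ along the subtrees of a star, and $64-4\cdot18+2\cdot8=8$ along the edges of a square.
\end{rem}

\begin{coro}\label{C:graph}
Let $\Gamma$ be a connected simple graph on $V$. The operad $\PL$ is free along the connected clusters of $\Gamma$ if and only if $\Gamma$ is a tree.
\end{coro}

\begin{proof}
The subtrees of a tree form a Helly family. If $\Gamma$ has a cycle, split its vertices into three arcs, and extend these to a partition $\pi$ of $V$ into three connected sets. Then $\pi$ is a minor of the family $\F$ of connected clusters, and $\F_\pi$ contains all three clusters of $\pi$. So $C(\pi,\F_\pi)$ is $\kk$ in degree $0$, and is not concentrated.
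\end{proof}

\section{Other operads are free along trees}\label{S:other}

Dotsenko \cite{Dot} proved that an operad is free as a non-symmetric operad when it has a Gr\"obner basis in whose leading monomials no cluster is an interval. For a binary operad with a quadratic Gr\"obner basis, this means that the leading monomials have the form $\alpha(\beta(x_1,x_3),x_2)$. He checked this condition for $\Lie$, $\PL$ and $\Lie^2$ in characteristic zero. We show that it has a stronger consequence.

\begin{theo}\label{T:other}
Let $\calP$ be a binary quadratic operad with $\calP(2)\neq0$. Assume that the associated shuffle operad has a quadratic Gr\"obner basis whose leading monomials all have the form $\alpha(\beta(x_1,x_3),x_2)$. Then $\calP$ is free along the subtrees of any tree.
\end{theo}

\begin{proof}
Planar monomials are normal, so $\calP(k)\neq0$ for $k\geq1$. Call a cluster of a tree monomial \emph{admissible} if the quadratic divisor at the corresponding edge is a leading monomial of the Gr\"obner basis. By \cite{Hof} (see also \cite[Section 2]{Dot}), $\calP$ is Koszul, and the monomials all of whose clusters are admissible form a PBW basis of $\calP^!$ for the opposite order. By hypothesis, if an admissible cluster has inputs $X,Y$ and sibling $Z$, then $\min Z$ lies between $\min X$ and $\min Y$.

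For distinct $v,u\in V$, let $\N(v,u)$ be the family of clusters which contain $u$ or do not contain $v$. We first prove that $C^{\calP}(V,\N(v,u))$ is concentrated. Order $V$ so that $v$ comes first and $u$ second. The complex has a basis of pairs $(\lambda,\sigma)$, where $\lambda$ is a tree monomial and $\sigma$ is a set of clusters of $\lambda$ which avoids $\N(v,u)$ and contains all the non-admissible ones. Filter it by $\lambda$, as in \cite[Section 4]{Hof}. The boundary of the associated graded complex keeps $\lambda$ and removes an admissible cluster from $\sigma$.

Suppose that $\lambda$ has a cluster in $\N(v,u)$. If some cluster of $\lambda$ does not contain $v$, a maximal such cluster has a sibling containing $v$, and is not admissible. Otherwise, the smallest cluster containing $u$ has inputs with minima $v$ and $u$, and is not admissible. In both cases a non-admissible cluster lies in $\N(v,u)$, so $\lambda$ does not occur in the basis. For any other $\lambda$, the graded piece is the augmented chain complex of the simplex on the admissible clusters, up to a shift. It is acyclic unless there is no such cluster, in which case it lies in degree $n-2$. This proves our first assertion.

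Now let $\F$ be any family of connected clusters of a tree $\Gamma$ on $V$. By Proposition~\ref{P:criterion}, it is enough to show that $C^{\calP}(V,\F)$ is concentrated. We use induction on $n$, the case $n=2$ being clear. Let $v$ be a leaf of $\Gamma$ and $u$ its neighbour, so that $\F\subseteq\N(v,u)$.

To a nest $\sigma$ we attach its smallest vertex $B$ containing $u$ and $v$, together with a partition $\pi$ of $B$. The blocks of $\pi$ are $\{v\}$ and the maximal subsets of $B\setminus\{v\}$ among the singletons and the members of $\sigma$. Let $U$ be the block of $u$. Removing a cluster either preserves $(B,\pi)$ or increases $(|B|,|\pi|)$ lexicographically. This gives a filtration whose associated graded complex splits according to $(B,\pi)$.

The members of $\sigma$ properly contained in $B$ and contained in no block are unions of blocks which include $\{v\}$ and exclude $U$. No such union belongs to $\F$. So a non-zero summand is, up to a shift, the tensor product of
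\begin{itemize}
\item the complex $C^{\calP}(\pi,\N(\{v\},U))$;
\item the complexes $C^{\calP}(A,\F_A)$, where $A$ is a block of $\pi$ with at least two elements, regarded as partitioned into singletons;
\item the complex $C^{\calP}(V/B,\F_{V/B})$ if $B\neq V$, where $V/B$ is the partition of $V$ into $B$ and singletons.
\end{itemize}
The top degrees of these factors together correspond to binary nests on $V$. The first factor is concentrated. The others are concentrated by induction, provided $\F_A$ and $\F_{V/B}$ consist of connected subsets of suitable trees.

For $\F_A$, extend the forest $\Gamma|_A$ to a tree on $A$. For $\F_{V/B}$, choose for each component $R$ of $\Gamma\setminus B$ an edge $x_Ry_R$ with $x_R\in R$ and $y_R\in B$. Joining a new vertex $B$ to all the $x_R$ turns $\Gamma\setminus B$ into a tree on $V/B$. Members of $\F$ disjoint from $B$ remain connected. If $S\in\F$ contains $B$ and meets $R$, then $S\cap R$ is connected. It contains $x_R$, which lies on the path in $\Gamma$ from any point of $S\cap R$ to $y_R$. So the image of $S$ is connected as well.
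\end{proof}

\begin{rem}
Two questions remain open here. We do not know whether the operads of Theorem~\ref{T:other} are free along all Helly families. Nor do we know whether, for families not of the form $\F(T)$, the condition of Theorem~\ref{T:transfer} can depend on the characteristic of $\kk$.
\end{rem}

\end{document}
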